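# Exact Stability Thresholds and Path Selection in Brittle Thin Films with Irreversible Damage

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stability of a uniformly damaged film on an elastic foundation is decided by an eigenvalue problem on the cone of non-negative damage perturbations. Terzi, Salman, Faurie and León Baldelli solved it numerically for one stiff-substrate example. They found the homogeneous state stable beyond its bifurcation load and suggested that it is therefore robust. We solve the problem exactly, for any film length and softening law, on stiff and compliant substrates. The critical mode is either constant or a single monotone bump at one end of the film, determined by explicit equations with a unique solution. For quadratic material functions and a stiff substrate, stability holds at all loads and lengths if and only if the ratio of the foundation length to the damage length does not exceed an explicit constant $R_*\in(2.71,3.19)$. We then prove that stable homogeneous states need not form a robust path. With an arbitrarily small generic imperfection, every continuous evolution leaves the homogeneous branch at the bifurcation load, at a rate that does not vanish with the imperfection.

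| Description | Symbol |
|---|---|
| Applied strain, load parameter | $\epsilon$, $t=\epsilon^2$ |
| Damage length, foundation length, their ratio | $\ell$, $\Lambda$, $R=\Lambda/\ell$ |
| Substrate stiffness ($\infty$ if stiff) | $\rho$ |
| Homogeneous damage, first bifurcation load | $\alpha_h$, $t_b$ |
| Cone of perturbations | $K=\{\beta\in H^1:\beta\ge0\}$ |
| Reduced Hessian, its eigenvalues | $H$, $\lambda_n$ |
| Rescaled parameters, cone eigenvalue | $\gamma,\chi,\nu,L$; $\mu$ |

## 1. Introduction

When an internal variable can only grow, loss of uniqueness and loss of stability are different events. The distinction goes back to Shanley [1] and Hill [2] in plasticity. In gradient damage models, uniqueness depends on the sign of the Hessian on a vector space, and stability on its sign on a convex cone. The first question is a linear eigenvalue problem. The second is a nonconvex problem with a free boundary.

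For a bar without foundation, Pham, Marigo and Maurini [3] solved the cone problem in closed form. Their formula is the benchmark for the solvers of León Baldelli and Cesana [4], and stability under multiaxial stress is studied in [5]. Its minimizer, a truncated cosine, is also the optimizer of the one-dimensional Nash inequality [6]. An elastic foundation makes the reduced Hessian nonlocal through a screened kernel. The unconstrained thresholds are then still explicit [7], but to our knowledge the irreversible problem has been treated only numerically [8, 9].

Our starting point is the study of Terzi, Salman, Faurie and León Baldelli [9]. For a stiff substrate with $\ell=0.16$ and $\Lambda=0.34$, they compute positive cone eigenvalues along the homogeneous branch. Their iteration depends on its initial guess and gives only upper bounds for the minimum, so it does not certify stability. They also observe that a quasi-Newton solver leaves the branch. They regard this as an artifact, propose the cone eigenvalue as a measure of robustness, and leave imperfections to future work.

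In this paper we obtain three results.

1. We determine the cone eigenvalue and its mode for both substrates and all parameters (Theorem 1).
2. We find the sharp condition for stability at all loads on a stiff substrate. We also prove stability at all loads for both parameter sets of [9] (Theorem 3).
3. We prove that vanishing imperfections select a path that bifurcates at $t_b$, whatever the size of the cone eigenvalue (Theorem 4). This gives a rigorous form, for the present model, to Petryk's distinction between the stability of a state and that of a path [10].

Section 2 sets out the model. Section 3 solves the cone problem. Section 4 derives the thresholds and studies evolutions, and Section 5 discusses the consequences.

**Notation.** We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ for the $L^2$ product and norm, and $\|\cdot\|$ for the supremum norm. A quadratic form and its bilinear form share a symbol. Dots denote derivatives in $t$. The coefficients of a function $\beta$ on $(0,1)$ in the orthonormal basis $1,\sqrt2\cos n\pi x$ are $\beta_n$. Positive constants $c,C$ may change from line to line.

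## 2. Material, structure, and evolution law

**Material model.** The stiffness $a(\alpha)$ and the dissipation $w(\alpha)$ are smooth, with $a>0>a'$ for $\alpha<1$. They are otherwise arbitrary in Section 3. In Section 4 we take, as in [9],
$$a(\alpha)=(1-\alpha)^2,\qquad w(\alpha)=\alpha^2. \tag{1}$$

**Structural model.** The displacements $u$ of the film and $v$ of the substrate both equal $\epsilon(x-\frac12)$ at $x=0,1$. Up to a function of the load, the energy of [9] is
$$\Psi=\int_0^1\Big[\tfrac12a(\alpha)u'^2+\frac{(u-v)^2}{2\Lambda^2}+\frac\rho2(v'-\epsilon)^2+w(\alpha)+\frac{\ell^2}2\alpha'^2\Big]dx .$$
The stiff substrate is the case $\rho=\infty$, where $v'\equiv\epsilon$. The numbers $\ell$ and $\Lambda$ are internal lengths divided by the length of the film. Changing that length therefore leaves $R=\Lambda/\ell$ and $\rho$ fixed.

Minimizing over $(u,v)$ gives the reduced energy
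$$E(t,\alpha)=tJ(\alpha)+\int_0^1\Big[w(\alpha)+\frac{\ell^2}2\alpha'^2\Big]dx ,$$
where $J$ is the elastic energy at unit strain. The elastic problem is linear and coercive. Hence $J$ is smooth on $\{\alpha\in C[0,1]:\max\alpha<1\}$, and its derivatives are bounded on bounded sets where $\alpha$ stays away from 1.

**Stability and evolution.** A state $\alpha$ is *strictly stable* if $E(t,\alpha+\beta)\ge E(t,\alpha)+c\|\beta\|_{H^1}^2$ for all $\beta\in K$ with $\|\beta\|$ small. This implies the directional stability used in [9].

An *evolution* is an absolutely continuous map $t\mapsto\alpha_t\in H^1$, with $\alpha_0=0$ and $\max\alpha_t<1$, such that $r_t:=D_\alpha E(t,\alpha_t)$ satisfies
$$\dot\alpha_t\ge0,\qquad r_t\ge0\ \text{ on }K,\qquad r_t(\dot\alpha_t)=0\quad\text{for a.e. }t. \tag{2}$$

## 3. Linear and cone-constrained stability of homogeneous states

Let $\alpha_h$ be a constant with $\frac12a'(\alpha_h)t+w'(\alpha_h)=0$, where $t>0$. Then $u=v=\epsilon(x-\frac12)$ and $D_\alpha E=0$. Throughout this section $a$, $w$ and their derivatives are evaluated at $\alpha_h$.

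**The linear problem.** The second variation of $\Psi$ in the direction $(\hat u,\hat v,\beta)$ is
$$\int_0^1\Big[a\hat u'^2+2a'\epsilon\,\hat u'\beta+\frac{(\hat u-\hat v)^2}{\Lambda^2}+\rho\hat v'^2+\lambda_0\beta^2+\ell^2\beta'^2\Big]dx,\qquad \lambda_0=\tfrac12a''t+w''.$$
We expand $\hat u,\hat v$ in sines and minimize over their coefficients. This gives $H(\beta):=D^2_\alpha E(\beta,\beta)=\sum_{n\ge0}\lambda_n\beta_n^2$, where
$$\lambda_n=\lambda_0-B+\ell^2n^2\pi^2+\frac{B}{1+a/\rho+a\Lambda^2n^2\pi^2}\quad(n\ge1),\qquad B=\frac{a'^2t}{a}. \tag{3}$$

**Reduction of the cone problem.** Put $\theta=(1+a/\rho)^{-1}$, $s=\Lambda\sqrt{a\theta}$, and
$$L=\frac1s,\qquad\gamma=\frac{B\theta s^2}{\ell^2},\qquad\chi=\frac{B(1-\theta)s^3}{\ell^2},\qquad\nu=\frac{(B-\lambda_0)s^2}{\ell^2}. \tag{4}$$
Rescale $x$ by $s$, so that $\beta$ is defined on $(0,L)$. Then (3) becomes $H(\beta)=\frac{\ell^2}{s}\big(Q(\beta)-\nu\|\beta\|_2^2\big)$, with
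$$Q(\beta)=\int_0^L\beta'^2+\gamma\langle\beta,G\beta\rangle+\chi\Big(\int_0^L\beta\Big)^2 .$$
Here $G=(1-\partial_x^2)^{-1}$ with Neumann conditions. Its symmetric kernel
$$G(x,y)=\cosh x\,(\coth L\cosh y-\sinh y),\qquad x\le y, \tag{5}$$
is positive and strictly decreasing in $L$. A stiff substrate has $\chi=0$. Define
$$\mu=\mu(\gamma,\chi,L)=\inf_{\beta\in K\setminus\{0\}}\frac{Q(\beta)}{\|\beta\|_2^2}.$$

If $\mu>\nu$, the bound $H(\beta)\ge\ell^2\|\beta'\|_2^2-C\|\beta\|_2^2$ makes $H$ coercive on $K$ in $H^1$. The Taylor remainder of $E$ is $O(\|\beta\|^3)$, so the state is **strictly stable if $\mu>\nu$**. It is **unstable if $\mu<\nu$**.

**The exact cone eigenvalue.** Let $m(z)=z+\gamma/(1+z)$, which is strictly convex for $z>-1$. Given $D\in(0,L)$ and numbers $\zeta_-<\zeta_+$, write
$$h=\tanh(L-D),\quad S_\pm(x)=\frac{\sin(\sqrt{\zeta_\pm}\,x)}{\sin(\sqrt{\zeta_\pm}\,D)},\quad T_\pm=S_\pm'(D),\quad M=\int_0^Dx\,(S_--S_+)\,dx .$$
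If $\zeta_-<0$, then $S_-$ is a ratio of hyperbolic sines. If $\zeta_-=0$, it is $x/D$.

**Theorem 1.** *Let $\gamma>0$, $\chi\ge0$ and $L>0$.*

*(i) If $m(\pi^2/L^2)\ge\gamma+\chi L$, then $\mu=\gamma+\chi L$, and constants are minimizers.*

*(ii) Otherwise, exactly one triple $(D,\zeta_-,\zeta_+)$ in the range*
$$0<D<L,\qquad-1<\zeta_-<\Big(\frac{\pi}{2D}\Big)^2,\qquad\Big(\frac\pi D\Big)^2<\zeta_+<\Big(\frac{3\pi}{2D}\Big)^2 \tag{6}$$
*solves the three equations*
$$(1+\zeta_-)(1+\zeta_+)=\gamma,\qquad T_\pm-\frac{\zeta_\pm}{h}=\frac{(1+\zeta_\pm)\,\chi M}{\zeta_+-\zeta_-}. \tag{7}$$
*The cone eigenvalue is $\mu=1+\zeta_-+\zeta_+$. Up to a positive factor and the reflection $x\mapsto L-x$, the only minimizer is*
$$\beta(x)=\int_x^D(S_--S_+)\ \text{ on }[0,D],\qquad\beta=0\ \text{ on }[D,L]. \tag{8}$$
*It is strictly decreasing on $[0,D]$.*

For a stiff substrate, (7) simplifies. Let $k_1<k_2$ be the first two positive roots of $k\tan kD=\tanh(L-D)$. Then $\zeta_-=k_1^2$, $\zeta_+=k_2^2$, and
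$$(1+k_1^2)(1+k_2^2)=\gamma,\qquad\mu=1+k_1^2+k_2^2,\qquad\beta\propto\frac{\cos k_1x}{\cos k_1D}-\frac{\cos k_2x}{\cos k_2D}. \tag{9}$$

*Proof.* The unconstrained eigenvalues of $Q$ are $\gamma+\chi L$, for constants, and $m(n^2\pi^2/L^2)$ for $n\ge1$. In case (i) we have $m(\pi^2/L^2)\ge m(0)$. By convexity $m$ increases beyond $\pi^2/L^2$, so constants minimize even without the constraint.

In case (ii), the trial function $1+\cos(\pi x/L)$ gives $\mu<\gamma+\chi L$. A minimizer $\beta\in K$ exists by compactness. Write $Q_\mu=Q-\mu\|\cdot\|_2^2$, which is non-negative on $K$, and set $\varphi=G\beta>0$.

*Step 1: the support is an interval $[0,D]$ with $D<L$.* Suppose that $\{\beta>0\}$ is disconnected. Then $\beta=\beta^1+\beta^2$ with nonzero $\beta^i\in K$ and $\beta^1\beta^2=0$. Since the kernel (5) is positive, $0=Q_\mu(\beta)>Q_\mu(\beta^1)+Q_\mu(\beta^2)\ge0$, which is impossible.

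Suppose next that $\beta(0)=\beta(L)=0$. At both ends $\varphi'=0$ and $\varphi''=\varphi>0$. Thus $\varphi$ has an interior maximum $x_*$, where $\beta=\varphi-\varphi''>0$. Because $\varphi'(x_*)=0$, the term $\langle\beta,G\beta\rangle$ is the sum of the corresponding Neumann energies on $(0,x_*)$ and $(x_*,L)$.

Define $\beta^1(x)=\beta(x_*-x)$ and $\beta^2(x)=\beta(x_*+x)$, and extend both by zero to $(0,L)$. They belong to $K$. Lengthening the interval strictly lowers the kernel (5), and $(\int\beta)^2\ge(\int\beta^1)^2+(\int\beta^2)^2$. Again $0>Q_\mu(\beta^1)+Q_\mu(\beta^2)$, a contradiction.

After a reflection, $\beta$ is therefore positive on $[0,D)$ and has support $[0,D]$, with $D\le L$. It satisfies
$$-\beta''+\gamma\varphi+\chi\int_0^L\beta=\mu\beta\ \text{ on }(0,D),\qquad\beta'(0)=\beta'(D)=0. \tag{10}$$
If $\beta(D)>0$, the last condition is the natural boundary condition. If $\beta(D)=0$, positivity gives $\beta'(D^-)\le0$. Testing $Q_\mu(\beta,\psi)\ge0$ with hat functions that concentrate at $D$ gives the opposite inequality.

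If $D=L$, integrating (10) yields $\mu=\gamma+\chi L$, which has been excluded. So $D<L$ and $\beta(D)=0$.

Let $X_D$ be the space of $H^1$ functions vanishing on $[D,L]$. Small perturbations supported in $[0,D)$ are admissible with either sign. By density,
$$Q_\mu\ge0\quad\text{on }X_D. \tag{11}$$

*Step 2: diagonalization.* For $\psi\in X_D$, the function $G\psi$ is a multiple of $\cosh(L-x)$ on $[D,L]$. On $(0,D)$, therefore, $G$ inverts $1-\partial_x^2$ with the conditions $e'(0)=0$ and $e'(D)+he(D)=0$. The eigenfunctions of this Robin problem are
$$e_j=\frac{\cos k_jx}{\cos k_jD},\qquad k_j\tan k_jD=h,\qquad(j-1)\pi<k_jD<(j-\tfrac12)\pi .$$
Set $z_j=k_j^2$, $m_j=m(z_j)$ and $\omega_j=\|e_j\|_2^{-2}$. We have $e_1>0$, $e_j(D)=1$ and $\int_0^De_j=h/z_j$. For $\psi\in X_D$ the boundary term of the Robin form vanishes, so
$$Q_\mu(\psi)=\sum_j\omega_j(m_j-\mu)\langle\psi,e_j\rangle^2+\chi\Big(\int\psi\Big)^2. \tag{12}$$
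The expansion of $\psi$ converges in $H^1(0,D)$, hence uniformly. Testing (10) with $e_j$ gives
$$(m_j-\mu)\langle\beta,e_j\rangle=-\frac{\chi h}{z_j}\int\beta. \tag{13}$$
Applying (11) to $e_1-e_N$, extended by zero, gives for every $N\ge2$
$$\frac{m_1-\mu}{\omega_1}+\frac{m_N-\mu}{\omega_N}+\chi h^2d_N^2\ge0,\qquad d_N=\frac1{z_1}-\frac1{z_N}. \tag{14}$$

*Step 3: location of $\mu$.* Suppose $\chi=0$. Since $\langle\beta,e_1\rangle>0$, (13) gives $m_1=\mu$. Then (14) gives $m_2\ge\mu$, and convexity gives $m_j>\mu$ for $j\ge3$. So $\beta$ is a combination of $e_1$ and $e_2$. Both occur because $\beta(D)=0$, and hence $m_1=\mu=m_2$.

Suppose $\chi>0$. By (13), $m_1<\mu$ and no $m_j$ equals $\mu$. By convexity, $m_j<\mu$ holds exactly for $j\le N$, for some $N\ge1$. Put $\xi_j=\omega_j/(z_j(m_j-\mu))$. Then $\beta=-\chi h(\int\beta)\sum\xi_je_j$. Evaluating at $D$ and integrating give
$$\sum_j\xi_j=0,\qquad\frac1{\chi h^2}=-\sum_j\frac{\xi_j}{z_j}=\sum_j(-\xi_j)\Big(\frac1{z_j}-\frac1{z_N}\Big).$$
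Every term of the last sum is non-negative. If $N\ge2$, the first term gives $1/(\chi h^2)\ge|\xi_1|d_N$. Consequently
$$\chi h^2d_N^2\le\frac{d_N}{|\xi_1|}<\frac1{z_1|\xi_1|}=\frac{\mu-m_1}{\omega_1},$$
which contradicts (14). Thus $m_1<\mu<m_2$.

In both cases the equation $m(z)=\mu$ has two roots, with $-1<\zeta_-\le z_1<\zeta_+\le z_2$. Writing $p_\pm=1+\zeta_\pm$, they satisfy $p_-p_+=\gamma$ and $\mu=1+\zeta_-+\zeta_+$.

*Step 4: the equations.* Eliminating $\varphi$ from (10) gives
$$(\partial_x^2+\zeta_-)(\partial_x^2+\zeta_+)\beta'=0,\qquad\beta'(0)=\beta'''(0)=\beta'(D)=0 .$$
So $\beta'$ is a combination of the two odd solutions. The relation $\gamma\varphi'=\beta'''+\mu\beta'$ shows that $\varphi'$ is the same combination with the coefficients divided by $p_\pm$.

If $\sin(\sqrt{\zeta_+}D)=0$, only the $\zeta_+$ solution occurs. Then $\varphi'(D)=0$, whereas $\varphi'(D)=-h\varphi(D)<0$. This case is thus excluded. The sign of $\varphi'(D)$ also fixes the sign of the remaining coefficient, and after a positive normalization
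$$\beta'=S_+-S_-,\qquad\varphi'=\frac{S_+}{p_+}-\frac{S_-}{p_-},\qquad\varphi(D)=\frac1h\Big(\frac1{p_-}-\frac1{p_+}\Big). \tag{15}$$
This proves (8), and $\int\beta=M$. At $x=D$, the equations $-\varphi''+\varphi=\beta$ and (10) read
$$\frac{T_-+1/h}{p_-}=\frac{T_++1/h}{p_+},\qquad T_+-T_-=\frac{\zeta_+-\zeta_-}{h}+\chi M. \tag{16}$$
These are equivalent to the last two equations of (7).

Since $\zeta_-<(\pi/2D)^2$, we have $T_->0$, and (16) gives $T_+>T_-$. The function $\sqrt\zeta\cot(\sqrt\zeta D)$ decreases for $\zeta<(\pi/D)^2$. Hence $\zeta_+>(\pi/D)^2$, which proves (6).

*Step 5: every solution of (6)–(7) gives a decreasing profile.* Take any such solution, put $\tilde\mu=1+\zeta_-+\zeta_+$, and define $\tilde\beta$ and $\tilde\varphi$ by (8) and (15). The residuals of $-\tilde\varphi''+\tilde\varphi=\tilde\beta$ and of (10) have zero derivative, and they vanish at $D$ by (16). So $\tilde\varphi=G\tilde\beta$ on $(0,D)$, and $\tilde\beta$ solves (10) with eigenvalue $\tilde\mu$. As before, $T_+>T_-$.

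On $(0,\pi/\sqrt{\zeta_+}]$ we have $S_+\le0<S_-$. On the rest of $(0,D]$ both functions are positive. There the Wronskian $W=S_+'S_--S_+S_-'$ satisfies
$$W'=-(\zeta_+-\zeta_-)S_+S_-<0,\qquad W(D)=T_+-T_->0 .$$
Thus $W>0$, and $S_+/S_-$ increases to 1. It follows that $S_+<S_-$ on $(0,D)$, so $\tilde\beta$ is strictly decreasing and $M>0$.

We also claim that $Q_{\tilde\mu}\ge0$ on $X_D$. The function $\sqrt\zeta\cot(\sqrt\zeta D)-\zeta/h$ decreases on each of the two ranges in (6), and vanishes there at $z_1$ and $z_2$ respectively.

- If $\chi=0$, (7) gives $\zeta_-=z_1$ and $\zeta_+=z_2$. All terms of (12) are then non-negative.
- If $\chi>0$, (7) gives $\zeta_+<z_2$, so $m_j>\tilde\mu$ for $j\ge2$. Suppose $Q_{\tilde\mu}(\psi)<0$ for some $\psi\in X_D$. Since $Q_{\tilde\mu}(\tilde\beta,\cdot)=0$ on $X_D$, we get $Q_{\tilde\mu}\le0$ on the plane spanned by $\psi$ and $\tilde\beta$. This plane contains a nonzero function orthogonal to $e_1$, which contradicts (12).

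*Step 6: uniqueness.* Consider two solutions with widths $D^1<D^2$. Testing the equation of each profile with the other gives
$$(\mu^2-\mu^1)\langle\beta^1,\beta^2\rangle=\int_{D^1}^{D^2}\Big(\gamma G\beta^1+\chi\int\beta^1\Big)\beta^2\,dx>0 ,$$
where superscripts label the solutions. On the other hand, $\beta^1\in X_{D^2}$ and $Q(\beta^1)=\mu^1\|\beta^1\|_2^2$, so Step 5 gives $\mu^1\ge\mu^2$. Hence all solutions have the same width. Step 5 then shows that they have the same eigenvalue, which determines $\zeta_\pm$. ∎

## 4. Stability thresholds and irreversible evolutions

### 4.1 Long films

For $D>0$, let $k_1<k_2$ now be the first two positive roots of
$$k\tan kD=1. \tag{17}$$
They satisfy $k_jD+\arctan k_j=(j-\frac12)\pi$, so each decreases strictly from $\infty$ to $0$ as $D$ grows. For $\gamma>1$, exactly one $D$ gives $(1+k_1^2)(1+k_2^2)=\gamma$, and we set
$$\mu_\infty(\gamma)=1+k_1^2+k_2^2=\gamma-k_1^2k_2^2 .$$
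For $\gamma\le1$ we set $\mu_\infty(\gamma)=\gamma$. Since $\arctan3k<3\arctan k$, the roots obey $k_2>3k_1$. Therefore
$$k_1^2+k_2^2\ge\tfrac{10}3k_1k_2,\qquad\text{that is,}\qquad9(\mu_\infty-1)^2\ge100(\gamma-\mu_\infty). \tag{18}$$

**Corollary 2.** *We have $\mu(\gamma,\chi,L)\ge\mu_\infty(\gamma)$, with strict inequality if $\gamma>1$. Moreover, $\mu\to\mu_\infty(\gamma)$ as $L\to\infty$ and $\chi\to0$.*

*Proof.* Clearly $\mu\ge\mu(\gamma,0,L)$. If $\gamma\le1$, the latter equals $\gamma$. Dilating a fixed compactly supported trial function, and using $G\le1$ as an operator, proves the limit.

If $\gamma>1$, then $\mu(\gamma,0,L)=\gamma$ for $L\le\pi/\sqrt{\gamma-1}$. For larger $L$ the minimizer vanishes near $x=L$. Extending it by zero and using (5) shows that $\mu(\gamma,0,L)$ decreases strictly. By (6) and (9), $D$ stays bounded and away from zero as $L\to\infty$, so the limit is $\mu_\infty$. Using the same minimizer as a trial function gives $\mu\le\mu(\gamma,0,L)+\chi D$. ∎

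### 4.2 Stability at all loads

From now on we assume (1). Then $\alpha_h=t/(2+t)$ and $a=4/(2+t)^2$, and (4) gives
$$\gamma=4t\,a\theta^2R^2,\qquad\nu=(3t-2)\,a\theta R^2. \tag{19}$$
Neither number depends on the length of the film. As that length grows, $L\to\infty$ and $\chi\to0$. With the roots of (17), define
$$R_*^2=\inf_D\ \frac{2k_1^4k_2^4}{3k_1^2k_2^2-k_1^2-k_2^2-1}, \tag{20}$$
where the infimum is over those $D$ for which the denominator is positive.

**Theorem 3.**

*(a) On a stiff substrate with $R\le R_*$, the homogeneous state is strictly stable at every load and for every film length. If $R>R_*$, there is a load at which it is unstable in all sufficiently long films. The constant satisfies $\sqrt{96/13}\le R_*<3.19$.*

*(b) If $\rho<1/4$, then for every $R$ the homogeneous state at $t=2$ is unstable in all sufficiently long films.*

*(c) If $R=0.34/0.16=17/8$ and $\rho\in\{\infty,\frac12\}$, as in [9], the homogeneous state is strictly stable at every load and for every film length.*

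*Proof.* (a) Here $\theta=1$. Loads $t\le2/3$ are stable because $\nu\le0$. For $t>2/3$, the ratio $\nu/\gamma=\frac34-\frac1{2t}$ ranges over $(0,\frac34)$ and does not depend on $R$.

At fixed $t$, $\gamma$ is proportional to $R^2$. The ratio $\mu_\infty/\gamma$ equals 1 for $\gamma\le1$ and then decreases strictly to 0. So there is a unique $R(t)$ at which $\nu=\mu_\infty(\gamma)$. By Corollary 2, all films are strictly stable at this load if $R\le R(t)$, and long films are unstable if $R>R(t)$.

Eliminating $t$ from (19) gives
$$R^2=\frac{2(\gamma-\nu)^2}{3\gamma-4\nu}.$$
With $\nu=\mu_\infty$ this is the quotient in (20). Hence $\inf_tR(t)=R_*$.

Let $P=k_1k_2$. By (18), the denominator in (20) is at most $3P^2-\frac{10}3P-1$. The lower bound follows from
$$13P^4-48\big(3P^2-\tfrac{10}3P-1\big)=(P-2)^2(13P^2+52P+12)\ge0 .$$
For the upper bound take $D=6/5$. Then $k_1D\in(0.9178,0.9179)$ and $k_2D\in(3.4741,3.4742)$, and the quotient is less than $10.15<3.19^2$.

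(b) At $t=2$ we have $a=\frac14$ and $\theta<\frac12$. So $\nu=\gamma/(2\theta)>\gamma\ge\mu_\infty$, and Corollary 2 applies.

(c) The stiff case follows from $17/8<\sqrt{96/13}$. For $\rho=\frac12$, put $y=2+t$. Then
$$\nu=\frac{4R^2(3y-8)}{y^2+8},\qquad\frac\nu\gamma=\frac{(3y-8)(y^2+8)}{4y^2(y-2)} .$$
We have $\nu<R^2$ because $y^2-12y+40>0$. We have $\nu<\frac45\gamma$ because
$$y^3+8y^2-120y+320=(y-4)^2(y+8)+2(2y-9)^2+30>0 .$$
If $\gamma\le1$, this gives $\nu<\mu_\infty$.

If $\gamma>1$ and $\nu>\mu_\infty$, then $\nu>1$, and (18) gives $9(\nu-1)^2>100(\gamma-\nu)>25\nu$. This is impossible, since $9\nu^2-43\nu+9<0$ on $[1,289/64]$. Thus $\nu\le\mu_\infty<\mu$. ∎

### 4.3 Imperfections and path selection

We now perturb the dissipation. For $f\in L^\infty$ with $\|f\|\le1$, let
$$E_\delta(t,\alpha)=E(t,\alpha)+\delta\int_0^1f\alpha^2\,dx,$$
and define evolutions by (2) with $E_\delta$ in place of $E$.

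With $y=2+t$, $z=n^2\pi^2$ and $\kappa=4(1/\rho+\Lambda^2z)$, formula (3) becomes
$$\lambda_0=y,\qquad\lambda_n=y+\ell^2z-\frac{4(y-2)\kappa}{y^2+\kappa}\quad(n\ge1).$$
Let $t_b>0$ be the first load at which some $\lambda_n$ vanishes, and let $\mathcal N=\{n:\lambda_n(t_b)=0\}$. We assume that
$$t_b<\infty\qquad\text{and}\qquad\dot\lambda_n(t_b)<0\ \text{ for all }n\in\mathcal N. \tag{21}$$

Both parameter sets of [9] satisfy (21). First, $\lambda_4<0$ at $t=4$. Second, $(y^2+\kappa)\lambda_n$ is the cubic $y^3+\ell^2zy^2-3\kappa y+\kappa(8+\ell^2z)$. For rational $\ell^2,\Lambda^2,1/\rho$, its discriminant is a polynomial of degree five in $z$ with rational coefficients. It cannot vanish at the transcendental number $n^2\pi^2$, so all roots are simple.

**Theorem 4.** *Assume (21). There are $\tau,c>0$, depending only on $\ell,\Lambda,\rho$, with the following properties. Let $f_n\ne0$ for some $n\in\mathcal N$.*

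*(a) For small $|\delta|$, evolutions exist on $[0,t_b+\tau]$. Every such evolution $\alpha^\delta$ consists of strictly stable states.*

*(b) For each $t'<t_b$, we have $\|\alpha^\delta_t-\alpha_h(t)\|=O(|\delta|)$ on $[0,t']$.*

*(c) Any sequence of evolutions with $0\ne\delta\to0$ has a subsequence converging uniformly to an evolution $\alpha$ of the perfect film. Its states are strictly stable. It equals $\alpha_h$ on $[0,t_b]$, and for $t_b\le t\le t_b+\tau$,*
$$\|\alpha_t-\alpha_h(t)\|\ge c\,(t-t_b),\qquad E(t,\alpha_t)\le E(t,\alpha_h(t))-c\,(t-t_b)^3 .$$

*Proof.* Write $b_t=\alpha_t-\alpha_h(t)$ and $\sigma=t-t_b$.

*Step 1: existence and compactness near the branch.* For $t\le t_b$, the form $H$ is non-negative and its null functions have zero mean. It is therefore coercive on $K$. By continuity this holds uniformly on $[0,T]$, for some $T>t_b$. The gradient term of $E_\delta$ is quadratic, and the other terms are smooth in the supremum norm. So there is $\eta>0$ such that, for small $|\delta|$,
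$$E_\delta(t,\alpha+\beta)\ge E_\delta(t,\alpha)+D_\alpha E_\delta(t,\alpha)(\beta)+c\|\beta\|_{H^1}^2 \tag{22}$$
whenever $\|\alpha-\alpha_h(t)\|\le\eta$, $\beta\in K$ and $\|\beta\|\le\eta$. In particular, states of an evolution with $\|b_t\|\le\eta$ are strictly stable.

We adapt the usual Lipschitz estimate for uniformly convex rate-independent systems [11], noting that it needs convexity only along $K$. By (2), $\frac d{dt}E_\delta(t,\alpha_t)=J(\alpha_t)$. For nearby loads $t_1<t_2$, put $\beta=\alpha_{t_2}-\alpha_{t_1}$. Then (22) gives
$$c\|\beta\|_{H^1}^2\le E_\delta(t_1,\alpha_{t_2})-E_\delta(t_1,\alpha_{t_1})=\int_{t_1}^{t_2}\big[J(\alpha_t)-J(\alpha_{t_2})\big]dt\le C(t_2-t_1)\|\beta\| .$$
So evolutions are Lipschitz in $H^1$, uniformly in $\delta$, as long as $\|b_t\|\le\eta$.

For existence, start from a state with $r\ge0$ on $K$ and $\|b\|\le\eta/2$. Let $\alpha^{k+1}$ minimize $E_\delta(t_{k+1},\cdot)$ subject to $\alpha^k\le\alpha\le\alpha^k+\eta$. Comparison with $\alpha^k$ and (22) give
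$$c\|\alpha^{k+1}-\alpha^k\|_{H^1}^2\le\Delta t\,\big[J(\alpha^k)-J(\alpha^{k+1})\big].$$
Thus the increments are $O(\Delta t)$ in $H^1$. The upper constraint is inactive, and $r\ge0$ is preserved. On a load interval of fixed length, a subsequence of the interpolants converges uniformly, and weakly in $H^1$ at each load.

The limit is Lipschitz and nondecreasing, and has $r_t\ge0$ on $K$. By lower semicontinuity, its energy gain is at most $\int J(\alpha_t)\,dt$. The chain rule then gives $\int r_t(\dot\alpha_t)\,dt\le0$, so (2) holds. The construction can be repeated while $\|b\|\le\eta/2$. The same passage to the limit shows that limits of evolutions as $\delta\to0$ are evolutions of the perfect film.

*Step 2: the energy gap.* Define
$$V(t)=E_\delta(t,\alpha_t)-E_\delta(t,\alpha_h(t)),\qquad q(t)=r_t(1)\ge0 .$$
Since $r_t$ is a positive functional, $|r_t(\psi)|\le q\|\psi\|$. By (2), $r_t(\dot b_t)=-\dot\alpha_hq$, and $\dot\alpha_h\ge c$ on $[0,T]$. Taylor expansion about $\alpha_h$ gives, uniformly in $n$,
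$$V=\sum_n\big(\tfrac12\lambda_nb_n^2+2\delta\alpha_hf_nb_n\big)+O(|\delta|\|b\|^2+\|b\|^3), \tag{23}$$
$$\dot V=-\dot\alpha_hq+\tfrac12\sum_n\dot\lambda_nb_n^2+O(|\delta|\|b\|+\|b\|^3), \tag{24}$$
$$\lambda_nb_n+2\delta\alpha_hf_n=O(q+|\delta|\|b\|+\|b\|^2),\qquad q\le C(\|b\|+|\delta|). \tag{25}$$
The derivatives $\dot\lambda_n$ are bounded uniformly in $n$.

First consider a compact load interval $I$ on which no $\lambda_n$ vanishes. There $|\lambda_n|\ge c(1+n^2)$. If $\|b\|$ and $|\delta|$ are small, depending on $I$, summing (25) gives $\|b\|\le C(q+|\delta|)$ and $|b_n|\le C(q+|\delta|)/(1+n^2)$. Hence
$$|V|\le C(q^2+\delta^2),\qquad\dot V\le-cq+C\delta^2\qquad\text{on }I. \tag{26}$$

Next consider a fixed small neighborhood of $t_b$. For $n\in\mathcal N$ we have $\dot\lambda_n\le-c$ and $c|\sigma|\le|\lambda_n|\le C|\sigma|$. For all other $n$ we have $\lambda_n\ge c(1+n^2)$. By (25),
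$$\sum_{n\notin\mathcal N}|b_n|+|\sigma|\,\|b\|\le C(q+|\delta|+\|b\|^2). \tag{27}$$
It follows that $\sum\dot\lambda_nb_n^2\le-c\|b\|^2+C(q+|\delta|+\|b\|^2)^2$. After decreasing $\eta$, (24) yields
$$\dot V\le-c\,(q+\|b\|^2)+C_1\delta^2 . \tag{28}$$

*Step 3: proof of (a) and (b).* On $[0,t']$ with $t'<t_b$, all $\lambda_n$ are positive. While $\|b\|$ is small, (23) gives $V\ge c\|b\|^2-C\delta^2$. Since $V(0)=0$, (26) gives $V\le C\delta^2$. By continuity, $\|b\|\le C|\delta|$ on all of $[0,t']$, which is (b).

The Lipschitz bound then keeps $\|b\|<\eta/2$ up to $t_b+\tau$, for some fixed $\tau>0$. We take $\tau$ small enough that (27) and (28) hold for $|\sigma|\le\tau$. This proves (a). It also shows that subsequences converge, and that every limit equals $\alpha_h$ on $[0,t_b]$.

*Step 4: the limit cannot stay homogeneous.* Suppose that $b^\delta\to0$ uniformly on $[t_b-\sigma_1,t_b+\sigma_1]$, for some $\sigma_1\in(0,\tau]$. Let $I$ be a compact subinterval that does not contain $t_b$, and let $I'$ be a nondegenerate compact interval in its interior. By (25) and (26), $V\to0$ uniformly on $I$.

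By (26), there is $C_0$ such that $|V|\ge C_0\delta^2$ implies $\dot V\le-c\sqrt{|V|}$. If $V\le-C_0\delta^2$ at some point of $I'$, then $\sqrt{|V|}$ grows at a fixed linear rate up to the right end of $I$. If $V\ge C_0\delta^2$, the same happens backward, to the left end. Both contradict $V\to0$. So $|V|\le C_0\delta^2$ on $I'$ for small $|\delta|$.

Integrating (26) now gives $\int_{I'}q\le C\delta^2$. Choose $t_\delta\in I'$ with $q(t_\delta)\le C\delta^2$. At this load, (25) and (23) give
$$b_n=-\frac{2\delta\alpha_hf_n}{\lambda_n}+O\Big(\frac{\delta^2}{1+n^2}\Big),\qquad V(t_\delta)=\delta^2Z(t_\delta)+O(|\delta|^3),\qquad Z=-2\alpha_h^2\sum_n\frac{f_n^2}{\lambda_n}.$$
By (21) and the assumption on $f$, $Z\to-\infty$ as $t\uparrow t_b$, and $Z\to+\infty$ as $t\downarrow t_b$. We can therefore choose intervals $I'_-$ before $t_b$ and $I'_+$ after it such that
$$\min_{I'_+}Z-\max_{I'_-}Z>2\sigma_1C_1+1 .$$
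For small $|\delta|$, $V$ then increases by more than $2\sigma_1C_1\delta^2$ between two loads at most $2\sigma_1$ apart. This contradicts (28).

*Step 5: the rate of departure.* Apply Step 2 to the limit evolution, with $\delta=0$. We have $V(t_b)=0$. By (28) and Step 4, $V<0$ for all $\sigma\in(0,\tau]$.

Combining (27) and (28) gives $\dot V\le-c\sigma\|b\|$. The Lipschitz bound gives $\|b\|\le C\sigma$, so (23) gives $-V\le C\sigma\|b\|^2$. Therefore
$$\frac d{d\sigma}\sqrt{-V}\ge c\sqrt\sigma .$$
Integration yields $-V\ge c\sigma^3$, and then $\|b\|\ge c\sigma$. ∎

## 5. Discussion

Theorem 1 replaces the iterative cone solver, for homogeneous states, by explicit equations that give the global minimum. It can serve as a benchmark with a foundation, as [3] does without one. The exact eigenvalue is continuous in the load for $t>0$, because $H$ is. Jumps in a computed cone spectrum therefore come from the solver.

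The two second-order problems select different shapes. Bifurcation modes are cosines that extend over the whole film. The nonconstant cone mode is always a single bump at one end. The foundation makes separate non-negative bumps repel each other, so a periodic array is never optimal in the cone.

Theorem 3 confirms the stability found numerically in [9], and extends it to every load, every length and the compliant example. It also shows that this stability depends on the parameters. It fails in long films on a stiff substrate when $R>R_*$, and for every $R$ when $\rho<1/4$.

Theorem 4 shows that a positive cone eigenvalue does not make the homogeneous path robust. In the example of [9], every homogeneous state is strictly stable, yet generic imperfections of any small size select another stable path from $t_b$ onward. Along the homogeneous branch damage grows everywhere, so a small deviation of either sign respects irreversibility. The cone eigenvalue excludes small jumps at fixed load, but it does not control such deviations. A computed departure near $t_b$ is thus not, by itself, evidence of a numerical artifact.

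Our results are one-dimensional. Theorem 4 covers an interval of loads beyond $t_b$, not the later formation of cracks. We have not analyzed the quasi-Newton iteration, and we do not claim that the path it computes in [9] is one of the limits obtained here.
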